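# A short proof of the Carlitz type theorem for linearized polynomials over $\mathbb F_{q^5}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csajbók, Marino and Polverino determined the pairs of $q$-polynomials $f,g$ over $\mathbb F_{q^5}$ for which $f(x)/x$ and $g(x)/x$ have the same image. We give a short, self-contained proof that is uniform in $q$. The main point is that a certain quotient of two cofactors depends on only one of five variables. If this quotient is constant, then $g$ is a rescaling of $f$ or of its adjoint. Otherwise the quotient is itself the Möbius transformation that turns $f$ and $g$ into monomials.

## 1. Introduction

Let $q$ be any prime power, let $K=\mathbb F_{q^5}$, and let $\mathrm N$ be the norm from $K$ to $\mathbb F_q$. Indices are read modulo $5$. For a $q$-polynomial $f(x)=\sum_{i=0}^4a_ix^{q^i}$ over $K$, put

$$I(f)=\{f(x)/x : x\in K^*\},\qquad \hat f(x)=\sum_{i=0}^4 a_{-i}^{q^i}x^{q^i}.$$

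The polynomial $\hat f$ is the *adjoint* of $f$. The maximum field of linearity of $f$ is $\mathbb F_q$ unless $f(x)=a_0x$. If $\varphi\in\Gamma\mathrm L(2,K)$ maps the graph $\{(x,f(x)):x\in K\}$ onto the graph of a $q$-polynomial, that polynomial is denoted by $f_\varphi$.

**Theorem** (Csajbók, Marino and Polverino [5]). *Let $f$ and $g$ be $q$-polynomials over $K$, with maximum field of linearity $\mathbb F_q$, such that $I(f)=I(g)$. Then at least one of the following holds.*

**(i)** *There is $\lambda\in K^*$ such that $g(x)=f(\lambda x)/\lambda$ or $g(x)=\hat f(\lambda x)/\lambda$.*

**(ii)** *There is $\varphi\in\mathrm{GL}(2,K)$ such that $f_\varphi(x)=\alpha x^{q^i}$ and $g_\varphi(x)=\beta x^{q^j}$, where $i,j\in\{1,2,3,4\}$ and $\mathrm N(\alpha)=\mathrm N(\beta)=1$.*

The statement in [5] asks only for $\varphi\in\Gamma\mathrm L(2,K)$ and $\mathrm N(\alpha)=\mathrm N(\beta)$, so it is contained in the one above.

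### Previous proofs

The original proof [5] compares power sums of $f(x)/x$ and $g(x)/x$ to obtain seven identities between the coefficients. In the arXiv version the last identity, which has 44 terms on each side, is found with a computer. The identities are then solved by a long case analysis. That proof also uses the Carlitz–McConnel theorem, bounds on the number of directions determined by a function, and a characterization of the trace from [4].

The most conceptual proof that I know is due to Pepe [8], who treats $\mathbb F_{q^n}$ for every $n$. Using the Grassmann embedding of a Desarguesian spread, she shows that the Dickson matrices of $f$ and $g$ have the same principal minors. She then applies the following theorem of Loewy [7]. Suppose that $A$ is an irreducible matrix of order at least $4$, and that for each partition of the indices into two parts of size at least $2$, one of the two off-diagonal blocks has rank at least $2$. Then every matrix with the same principal minors as $A$ is diagonally similar to $A$ or $A^{\mathsf T}$. This route needs both Loewy's substantial theorem and a separate analysis of the Dickson matrices that fail its hypothesis. The general classification of matrices with equal principal minors [3] also builds on Loewy's theorem.

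### What is new

The contribution of this note is the proof. It needs no computer, no classification theorem and no analysis of ranks of blocks. Vanishing coefficients, the trace function and small $q$ need no separate treatment. Besides linear algebra and unique factorization, we use only two textbook facts:

- the Moore matrix $(e_j^{q^i})$ of an $\mathbb F_q$-basis $e_0,\dots,e_4$ of $K$ is invertible;
- the set $S=\{z\in K:\mathrm N(z)=1\}$ equals $\{\lambda^{q-1}:\lambda\in K^*\}$.

The main new argument is in Steps 3 and 4 of Section 3. We also give a very short proof of the reduction to principal minors (Lemma 1), a reduction that appears in [8].

Several tools are borrowed, and all are proved here. The use of the inverse of $\operatorname{diag}(t_i)-A$, the non-vanishing of its entries, and the $3\times3$ alternative in Step 2 go back to Hartfiel and Loewy [6]. The irreducibility of its determinant and the cofactor identity in Step 4 are used by Al Ahmadieh and Vinzant [1, 2]. Lemma 2 is a case of a result that [5] deduces from the Carlitz–McConnel theorem.

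## 2. Two lemmas

The *Dickson matrix* of $f=\sum a_ix^{q^i}$ is $A=(a_{j-i}^{q^i})_{0\le i,j\le4}$. That of $\hat f$ is $A^{\mathsf T}$. If $E$ is the Moore matrix of a basis and $[f]$ is the matrix of the $\mathbb F_q$-linear map $f$ in this basis, then $AE=E[f]$. Hence $\det A=\det[f]\in\mathbb F_q$.

Let $t_0,\dots,t_4$ be indeterminates, and put

$$T=\operatorname{diag}(t_0,\dots,t_4),\qquad P_f=\det(T-A).$$

The polynomial $P_f$ has degree one in each variable. The coefficient of $t_0t_1t_2t_3t_4$ is $1$, and the other coefficients are, up to sign, the principal minors of $A$.

**Lemma 1.** *For all $q$-polynomials $f,g$ over $K$, we have*

$$I(f)=\{z\in K:P_f(z,z^q,\dots,z^{q^4})=0\},$$

*and $I(f)=I(g)$ if and only if $P_f=P_g$.*

*Proof.* Put $p_f(Z)=P_f(Z,Z^q,\dots,Z^{q^4})$, a monic polynomial of degree $(q^5-1)/(q-1)$. For $z\in K$, the value $p_f(z)$ is the determinant of the $\mathbb F_q$-linear map $x\mapsto zx-f(x)$. It therefore lies in $\mathbb F_q$, and it is zero exactly when $z\in I(f)$. This proves the formula and the "if" part.

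It also shows that $p_f^{q-1}$ takes the value $0$ on $I(f)$ and the value $1$ on the rest of $K$. So if $I(f)=I(g)$, the polynomials $p_f^{q-1}$ and $p_g^{q-1}$ agree at $q^5$ points. They have degree $q^5-1$, so they are equal. Since $p_f$ and $p_g$ are monic, $p_f=p_g$. Finally, the substitution $t_i=Z^{q^i}$ sends distinct squarefree monomials to distinct powers of $Z$, so $P_f=P_g$. ∎

In particular, $P_{\hat f}=P_f$ and $I(\hat f)=I(f)$.

**Lemma 2.** *If $h$ is a $q$-polynomial over $K$ with $I(h)=S$, then $h(x)=\alpha x^{q^s}$ with $s\in\{1,2,3,4\}$ and $\mathrm N(\alpha)=1$.*

*Proof.* Write $h=\sum h_ix^{q^i}$. Since $S=I(x^q)$, Lemma 1 gives $P_h=P_{x^q}=t_0t_1t_2t_3t_4-1$. Thus all principal minors of orders $1$ to $4$ of the Dickson matrix of $h$ vanish. In particular, $h_0=0$. Choose $s\ne0$ with $h_s\neq0$.

We show that $h_{-ks}=0$ for $k=1,2,3$ in turn. Take the principal submatrix on the indices $0,s,\dots,ks$, in this order. For $0\le u,v\le k$, its $(u,v)$ entry is a conjugate of $h_{(v-u)s}$. By induction, all entries on or below the diagonal vanish, except possibly the bottom left one. So its determinant is, up to sign, a conjugate of $h_{-ks}$ times $k$ conjugates of $h_s$. Hence $h_{-ks}=0$.

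The indices $0,-s,-2s,-3s$ are all the indices other than $s$. Thus $h=h_sx^{q^s}$, and $h_s=h(1)\in S$. ∎

## 3. Proof of the theorem

We first show that either (i) holds, or there are $a,b,c,d\in K$ such that

$$ad\ne bc,\qquad \mathrm N(b)\neq\mathrm N(d),\qquad I(f)=\{z\in K:\mathrm N(c+dz)=\mathrm N(a+bz)\}.\tag{$*$}$$

Neither (i) nor $(*)$ changes when $f$ is replaced by $\hat f$. In Step 6 we deduce (ii) from $(*)$.

Let $A$ and $B$ be the Dickson matrices of $f$ and $g$. By Lemma 1 we may write $P=P_f=P_g$. Over the field $K(t_0,\dots,t_4)$, define

$$F=(T-A)^{-1},\qquad G=(T-B)^{-1},\qquad C=PF,\qquad D=PG.$$

Let $\partial_k=\partial/\partial t_k$. Let $\sigma$ be the field automorphism that acts on $K$ by $z\mapsto z^q$ and sends each $t_i$ to $t_{i+1}$. Call a rational function *free of $t_i$* if $t_i$ does not occur in it when it is written in lowest terms. The functions free of $t_i$ form a subfield.

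The following facts hold for $F,C$, and likewise for $G,D$.

**(a)** *$C_{ij}$ is a polynomial of degree at most one in each variable, and it is free of $t_i$ and $t_j$. Also, $C_{ii}=\partial_iP$.* Indeed, $C_{ij}$ is the cofactor of $T-A$ obtained by deleting row $j$ and column $i$.

**(b)** *$\partial_kF_{ij}=-F_{ik}F_{kj}$.* This follows by differentiating the identity $(T-A)F=\mathrm{Id}$.

**(c)** *$\sigma(F_{ij})=F_{i+1,j+1}$.* This holds because the entries of $T-A$ obey the same rule.

### Step 1. The entries of $F$ and $G$ are nonzero, and $P$ is irreducible

Let $H=\{s\in\mathbb Z/5\mathbb Z:F_{0s}\ne0\}$. By (c), $F_{ij}\neq0$ if and only if $j-i\in H$. By (b), if $F_{ik}$ and $F_{kj}$ are nonzero, then so is $F_{ij}$. Thus $H$ is closed under addition. Since $f(x)\neq a_0x$, the matrix $A$ is not diagonal, and so neither is $F$. Therefore $H$ contains a nonzero element, and $H=\mathbb Z/5\mathbb Z$. The same argument applies to $G$.

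Suppose that $P=QR$, where some $t_i$ occurs in $Q$ and some $t_j$ occurs in $R$. No variable occurs in both factors, since $P$ has degree one in each. Hence $F_{ii}=(\partial_iP)/P=(\partial_iQ)/Q$ is free of $t_j$. This contradicts $\partial_jF_{ii}=-F_{ij}F_{ji}\neq0$.

### Step 2. Relations between the quotients of entries

Put

$$r_{ij}=G_{ij}/F_{ij}=D_{ij}/C_{ij}.$$

By (a), $r_{ij}$ is free of $t_i$ and $t_j$. By (c), $\sigma(r_{ij})=r_{i+1,j+1}$.

We have $F_{ii}=(\partial_iP)/P=G_{ii}$. Applying $\partial_j$ gives $F_{ij}F_{ji}=G_{ij}G_{ji}$. Thus

$$r_{ii}=1,\qquad r_{ij}r_{ji}=1.\tag{1}$$

Applying $\partial_2$ to $F_{01}F_{10}=G_{01}G_{10}$ gives

$$F_{01}F_{12}F_{20}+F_{10}F_{21}F_{02}=G_{01}G_{12}G_{20}+G_{10}G_{21}G_{02}.$$

By (1), the two summands on the left also have the same product as the two on the right. So $G_{01}G_{12}G_{20}$ equals one of the summands on the left. Replacing $f$ by $\hat f$ transposes $F$ and interchanges these summands. We may therefore assume that $r_{01}r_{12}r_{20}=1$. Using (1) and applying powers of $\sigma$, we obtain

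$$r_{i,i+1}\,r_{i+1,i+2}=r_{i,i+2}\qquad\text{for all } i.\tag{2}$$

### Step 3. The quotient $r_{23}$ depends only on $t_0$

By (2),

$$r_{23}=\frac{r_{13}}{r_{12}}=\frac{r_{24}}{r_{34}}.$$

The first of these three expressions is free of $t_2$ and $t_3$, the second is free of $t_1$, and the third is free of $t_4$. Hence $r_{23}\in K(t_0)$.

Regard $D_{23}=r_{23}C_{23}$ as an identity of polynomials in $t_1,t_4$ over $K(t_0)$, and compare the coefficients of a monomial that occurs in $C_{23}$. By (a), this gives

$$r_{23}=\frac{c+dt_0}{a+bt_0}\qquad\text{for some } a,b,c,d\in K.$$

If $r_{23}$ is constant, we choose $a=1$ and $b=d=0$. Otherwise $ad\neq bc$.

### Step 4. An identity for $P$

Put

$$U=\prod_{i=0}^4\bigl(a^{q^i}+b^{q^i}t_i\bigr),\qquad V=\prod_{i=0}^4\bigl(c^{q^i}+d^{q^i}t_i\bigr).$$

We claim that

$$V-U=\bigl(\mathrm N(d)-\mathrm N(b)\bigr)\,P.\tag{3}$$

Let $\Gamma=C_{01}C_{12}C_{23}C_{34}C_{40}$ and $\Delta=D_{01}D_{12}D_{23}D_{34}D_{40}$. Then $\Delta/\Gamma=\prod_{i=0}^4\sigma^i(r_{23})=V/U$, so

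$$(V-U)\,\Gamma=U\,(\Delta-\Gamma).\tag{4}$$

Multiplying (b) by $-P^2$ gives

$$C_{ik}C_{kj}=C_{ij}\,\partial_kP-P\,\partial_kC_{ij}\equiv C_{ij}\,\partial_kP\pmod P.$$

Four applications of this congruence, together with $C_{00}=\partial_0P$, yield $\Gamma\equiv\prod_{k=0}^4\partial_kP\pmod P$. The same holds for $\Delta$, so $P$ divides $\Delta-\Gamma$.

Each $C_{i,i+1}$ is nonzero and free of $t_i$, so it is not divisible by $P$. As $P$ is irreducible, (4) shows that $P$ divides $V-U$. The quotient is constant, because in each variable $P$ has degree one and $V-U$ has degree at most one. Comparing the coefficients of $t_0t_1t_2t_3t_4$ proves (3).

### Step 5. Either (i) or $(*)$ holds

*Suppose that $r_{23}$ is constant.* Then $r_{23}=c$, and (3) reads $\mathrm N(c)-1=0$. The conjugate $r_{01}$ of $c$ therefore equals $\lambda^{q-1}$ for some $\lambda\in K^*$. Applying powers of $\sigma$ gives

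$$r_{ij}=\lambda^{q^j-q^i}$$

whenever $j=i+1$. Any two indices differ by $0$, $\pm1$ or $\pm2$, so (1) and (2) extend this formula to all $i,j$.

Thus $G=\Lambda^{-1}F\Lambda$, where $\Lambda=\operatorname{diag}(\lambda,\lambda^q,\dots,\lambda^{q^4})$. Taking inverses gives $B=\Lambda^{-1}A\Lambda$, since $\Lambda$ commutes with $T$. The top row of this equation says that $g(x)=f(\lambda x)/\lambda$. So (i) holds.

*Suppose that $r_{23}$ is not constant.* Then $ad\ne bc$. Moreover $V/U\neq1$, because $V/U$ is $r_{23}$ times a nonzero function free of $t_0$. Hence $\mathrm N(b)\ne\mathrm N(d)$ by (3). Substituting $t_i=z^{q^i}$ in (3) and using Lemma 1 gives $(*)$.

### Step 6. Condition $(*)$ implies (ii)

This step uses only $(*)$, so we may return to the original $f$. The Möbius transformation

$$\mu(z)=\frac{c+dz}{a+bz}$$

permutes $K\cup\{\infty\}$. Its numerator and denominator have no common zero, so $(*)$ says that $I(f)=\{z\in K:\mu(z)\in S\}$. Also $\mu(\infty)\notin S$, since $\mathrm N(b)\neq\mathrm N(d)$. Therefore $\mu(I(f))=S$.

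In particular $a+bz\ne0$ for all $z\in I(f)$, so the $\mathbb F_q$-linear map $x\mapsto ax+bf(x)$ is bijective. Hence, for $\varphi=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, the $q$-polynomial $f_\varphi$ exists and satisfies

$$f_\varphi\bigl(ax+bf(x)\bigr)=cx+df(x).$$

It follows that $I(f_\varphi)=\mu(I(f))=S$. Since $I(g)=I(f)$, the same argument shows that $g_\varphi$ exists and that $I(g_\varphi)=S$. Lemma 2, applied to $f_\varphi$ and $g_\varphi$, gives (ii). ∎
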